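\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,enumitem}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Sa}[1]{\mathscr{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\rcf}{\mathrm{RCF}}
\newcommand{\rvec}{\R_{\mathrm{Vec}}}

\begin{document}
\title{Slopes and trace definability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walsberg showed that a dp-rank one expansion of a divisible archimedean ordered abelian group is semilinear unless its theory trace defines a real closed field. We give a short direct proof, which uses neither o-minimality nor externally definable sets.
\end{abstract}

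\maketitle

\section*{Introduction}

Throughout $Q$ is a nonzero divisible subgroup of $(\R;+)$ and $\Sa Q$ is an expansion of $(Q;+,<)$ of dp-rank one. A structure $\Sa M$ \textbf{trace defines} a structure $\Sa O$ if there is an injection $\tau\colon O\to M^m$ such that each $\Sa O$-definable subset of each $O^n$ is the preimage, under $\tau$ applied coordinatewise, of an $\Sa M$-definable set. A complete theory trace defines a structure if one of its models does, and trace defines another complete theory if it trace defines all models of that theory. Two structures are \textbf{trace equivalent} if their theories trace define each other.

Given a subfield $F$ of $\R$ we write $\R_F$ for $\R$ as an ordered $F$-vector space. We write $\rvec$ for $\R_\R$ and call the $\rvec$-definable sets \textbf{semilinear}. Our purpose is to give a new proof of the following theorem of Walsberg \cite[Theorem~0.6]{notes}, which was the motivation for trace definability. Condition (3) is defined in Section~\ref{section:zar}.

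\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item $\Th(\Sa Q)$ does not trace define $\rcf$,
\item $\Th(\Sa Q)$ does not trace define an infinite field,
\item $\Sa Q$ has near linear Zarankiewicz bounds,
\item every definable subset of $Q^n$ is the intersection of $Q^n$ with a semilinear set,
\item $\Sa Q$ is trace equivalent to an ordered vector space.
\end{enumerate}
In \textup{(5)} the vector space can be taken to be some $\R_F$. When $Q=\Q$, these conditions hold if and only if $\Sa Q$ is a reduct of the structure induced on $\Q$ by $\rvec$.
\end{theorem}

The proof in \cite{notes} is a reduction to the o-minimal case. It starts from weak o-minimality of $\Sa Q$ \cite{simon,SW}. It uses Shelah's theorem on externally definable sets \cite{shelah} and the results of \cite{quotients} to replace $\Sa Q$ by a trace equivalent o-minimal structure on $\R$. It then applies the o-minimal dichotomy between vector spaces and fields \cite{LP,PS}. The recent paper \cite{trace2} extends the dichotomy to non-divisible archimedean groups, which we do not consider. That proof also passes through an o-minimal structure interpreted in a Shelah completion.

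We use none of these results. Apart from textbook facts on indiscernibles and convex functions, we need only quantifier elimination for real closed fields and for ordered vector spaces. The argument has three steps.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item Definable functions $Q\to\R$ are piecewise convex or concave, so they have derivatives.
\item If only finitely many derivatives occur in each definable family, then an induction on the number of variables shows that all definable functions are semilinear.
\item Otherwise some definable family approximates $x\mapsto rx$, on a single small scale, for every $r$ in an interval. We send $r$ to a parameter of such a map. Polynomials in these $r$ are then computed by adding and composing maps.
\end{enumerate}
The saving in (c) is that a trace definition need not have a definable image. So we never have to construct a field, or to quantify over its elements.

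Several ideas are borrowed. Multiplying derivatives by composing functions goes back to Marker, Peterzil, and Pillay \cite{MPP}. Laskowski and Steinhorn \cite{LS}, and later Hieronymi and Walsberg \cite{HW}, obtain smoothness from signs of finite differences by way of \cite{BW}. Step (a) is a simple form of their method. Other debts are noted where they occur.

\medskip
\begin{center}\textbf{The contents by section.}\end{center}

\noindent\textbf{\ref{section:conv}}\quad Conventions and the two facts that we quote.

\noindent\textbf{\ref{section:one}}\quad Definable sets and functions in one variable.

\noindent\textbf{\ref{section:slopes}}\quad The dichotomy between finitely and infinitely many slopes.

\noindent\textbf{\ref{section:trace}}\quad Trace definitions of the real field and of $\R_F$.

\noindent\textbf{\ref{section:zar}}\quad Counting edges in bipartite graphs.

\noindent\textbf{\ref{section:proof}}\quad Proof of Theorem~\ref{thm:main}.

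\section{Conventions and background}\label{section:conv}

\subsection{Notation}
Unless another structure is named, ``definable'' means definable in $\Sa Q$ with parameters. Rescaling does not affect Theorem~\ref{thm:main}, so we assume $1\in Q$ and hence $\Q\subseteq Q$. Intervals are intervals of $\R$. When we discuss a subset of $Q$, or a function on $Q$, on some interval, we consider only the points of $Q$ in that interval.

\subsection{Trace definability}
Every definable set is a fiber of a set definable without parameters. So to see that $\tau$ is a trace definition of $\Sa O$ it suffices to treat parameter-free formulas, and if $\Sa O$ eliminates quantifiers it suffices to treat atomic ones. Injectivity of $\tau$ follows from the case of equality.

If $T$ trace defines one model $\Sa O$ of a complete theory then it trace defines all of them. Indeed, $\tau$ remains a trace definition in any elementary extension of $(\Sa O,\Sa M,\tau)$, and any given model of $\Th(\Sa O)$ embeds elementarily into the first sort of such an extension.

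Our ordered vector spaces are nonzero and may be over any ordered division ring. Fact~\ref{fact:qe} is Tarski's theorem together with Fourier--Motzkin elimination, see \cite[Chapters 1 and 2]{vdD}.

\begin{fact}\label{fact:qe}
The ordered field of reals and every ordered vector space eliminate quantifiers.
\end{fact}

\subsection{Dp-rank}
Fact~\ref{fact:dp} is one of the usual definitions of dp-rank at most one, see \cite[Chapter~4]{guide}.

\begin{fact}\label{fact:dp}
Given two mutually indiscernible sequences of tuples and a single element $x$ in an elementary extension of $\Sa Q$, one of the sequences is indiscernible over $x$.
\end{fact}

\subsection{Real valued functions}
We call $f\colon Q^n\to\R$ \textbf{definable} if $\{(x,y)\in Q^{n+1}: y<f(x)\}$ is definable. Since $Q$ is dense in $\R$, equations and inequalities between rational linear combinations of definable functions are definable conditions. Suprema and one-sided limits of definable functions are also definable, where they exist. Partial functions are extended by zero. We regard a definable $f\colon Q^m\times Q\to\R$ as a family of functions $f_b(t)=f(b,t)$.

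\section{One variable}\label{section:one}

A \textbf{boundary point} of $X\subseteq Q$ is a real number all of whose neighbourhoods meet both $X$ and $Q\setminus X$. By connectedness, on an interval without boundary points $X$ contains either all points of $Q$ or none.

\begin{lemma}\label{lem:boundary}
For each definable family $(X_b)$ of subsets of $Q$ there is $N$ such that every $X_b$ has fewer than $N$ boundary points.
\end{lemma}

This is weak o-minimality of $\Th(\Sa Q)$, due to Simon and Walsberg \cite{SW} and building on \cite{simon}. Comparing translates of a set is a familiar device from \cite{simon,JSW}. We give a direct proof, which is our only use of dp-rank.

\begin{proof}
There is $N$ for which the following configuration does not exist:
\begin{itemize}[leftmargin=2.5em]
\item[$(*)$] $N$ sets of the form $X_b-t$, and $N$ disjoint open intervals with endpoints in $Q$, such that any two of the sets differ on each of the intervals.
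\end{itemize}
Otherwise compactness and Ramsey's theorem give an infinite such configuration in an elementary extension, in which the sequence of parameters of the sets and the sequence of pairs of endpoints are mutually indiscernible. Take a point of the first interval at which the first two sets differ. Neither sequence is indiscernible over it, contradicting Fact~\ref{fact:dp}.

Suppose that $X=X_b$ has $N$ boundary points. Surround them by disjoint open intervals $J_1,\ldots,J_N$ with endpoints in $Q$. Let $V_j$ be the set of $d\in Q$ such that
\[
x\in X\Longleftrightarrow y\in X\qquad\text{for all } x,y\in J_j\cap Q \text{ with } x-y\in\Q d.
\]
Then $V_j$ is a $\Q$-subspace of $Q$. To see that it is closed under addition, let $d,d'\in V_j$ and $x-y=q(d+d')$. Walk from $y$ to $x$ by alternate steps $qd/n$ and $qd'/n$. For large $n$ the walk stays in $J_j$, so membership in $X$ never changes. Each $V_j$ is proper, as $J_j$ meets both $X$ and $Q\setminus X$.

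A $\Q$-vector space is not a finite union of proper subspaces, so some positive $d\in Q$ lies in no $V_j$. Choose $x_j\in X$ and $y_j\in Q\setminus X$, both in $J_j$, with $x_j-y_j\in\Q d$. Let $h=d/k!$. We take $k$ so large that, for each $j$, the difference $x_j-y_j$ is an integer multiple of $N!h$ and $J_j$ contains every point within $Nh$ of the segment between $x_j$ and $y_j$.

Let $0\le i<i'<N$. The progression of step $(i'-i)h$ joining $x_j$ and $y_j$ has adjacent terms $z$ and $z+(i'-i)h$ of which exactly one is in $X$. Thus $X-ih$ and $X-i'h$ differ at $z-ih\in J_j$. This gives $(*)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $f\colon Q^m\times Q\to\R$ be definable. There is $N$ such that for every $b$ we can remove at most $N$ points from $\R$ so that, on each remaining open interval $J$, the function $f_b$ is the restriction of a convex or concave function $J\to\R$.
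\end{lemma}

\begin{proof}
Let $N$ be given by Lemma~\ref{lem:boundary} for the family
\[
E_{b,h}=\{t\in Q: f_b(t-h)+f_b(t+h)\ge 2f_b(t)\}.
\]
Fix $b$ and let $E_k=E_{b,1/k!}$. List the boundary points of $E_k$ as an $N$-tuple, padded with $\infty$. Pass to a subsequence along which these tuples converge in $[-\infty,\infty]^N$, and remove from $\R$ the finite coordinates of the limit. Let $J$ be a remaining interval. Any compact subinterval of $J$ is free of boundary points of $E_k$ once $k$ is large.

Fix $t_0\in J\cap Q$. After passing to a further subsequence, $t_0$ is in every $E_k$ or in none. We treat the first case; the second gives concavity in the same way. Now for each compact interval $K\subseteq J$ we have $K\cap Q\subseteq E_k$ for large $k$.

Let $a\in Q$. For large $k$, any three given points of $(a+\Q)\cap J$ lie on a progression of step $1/k!$, and between these points the second differences of $f_b$ along the progression are nonnegative. Hence $f_b$ is convex on $(a+\Q)\cap J$. It therefore extends from this dense set to a continuous convex function $\varphi_a\colon J\to\R$.

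It remains to see that $\varphi_a$ does not depend on $a$. Otherwise we have $\varphi_a<y<\varphi_{a'}$ on some open interval, for some $a,a',y\in Q$. Every point of that interval is then a boundary point of $\{t: y<f_b(t)\}$, contradicting Lemma~\ref{lem:boundary}.
\end{proof}

Let $K$ be a compact interval with distinct endpoints in $Q$ and let $\delta\ge0$. We say that $g\colon Q\to\R$ is \textbf{$\delta$-flat} on $K$ if it is bounded on $K$ and
\[
\left|g(x)+g(y)-2g\left(\tfrac{x+y}{2}\right)\right|\le\delta\qquad\text{for all }x,y\in K\cap Q.
\]
For $g$ in a definable family and $\delta\in Q$ this is a definable condition. Lemma~\ref{lem:flat} is a classical estimate of Hyers--Ulam type.

\begin{lemma}\label{lem:flat}
Suppose that $g$ is $\delta$-flat on $K$, and let $\ell$ be the affine function agreeing with $g$ at the endpoints of $K$. Then $|g-\ell|\le\delta$ on $K$.
\end{lemma}

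\begin{proof}
Subtracting $\ell$, we may suppose that $g$ vanishes at the endpoints. Let $S$ be the supremum of $|g|$ on $K$. Each $z\in K\cap Q$ is the midpoint of an endpoint and a point of $K\cap Q$, so $2|g(z)|\le S+\delta$. Hence $S\le\delta$.
\end{proof}

Taking $\delta=0$, we see that being affine on an interval is a definable condition.

\section{Slopes}\label{section:slopes}

Let $f\colon Q^m\times Q\to\R$ be definable. A real number $\lambda$ is a \textbf{slope} of $f$ if there are $b\in Q^m$ and $p\in\R$ such that $f_b$ agrees near $p$ with a real function having derivative $\lambda$ at $p$. We say that $\Sa Q$ has \textbf{few slopes} if each such $f$ has only finitely many slopes. The \textbf{slope field} is the subfield of $\R$ generated by the slopes of all such $f$.

\subsection{Finitely many slopes}
For o-minimal structures, results of the following kind are in \cite{LP,MPP}.

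\begin{proposition}\label{prop:linear}
Suppose that $\Sa Q$ has few slopes, and let $F$ be the slope field.
\begin{enumerate}[leftmargin=*]
\item For each definable $f\colon Q^m\times Q\to\R$ there is $M$ such that every $f_b$ is affine on each component of the complement of some set of at most $M$ real numbers.
\item Every definable function $Q^n\to\R$ is the restriction of an $\R_F$-definable function, and every definable subset of $Q^n$ is the intersection of $Q^n$ with an $\R_F$-definable set.
\end{enumerate}
\end{proposition}

\begin{proof}
A convex or concave function is the integral of its derivative, which is monotone and exists off a countable set. If the derivative takes only $s$ values then the function has at most $s$ affine pieces. So (1) follows from Lemma~\ref{lem:convex}.

For (2), the claim on sets follows from the claim on functions by taking characteristic functions. We use induction on $n$, the case $n=0$ being trivial. Let $f\colon Q^n\times Q\to\R$ be definable. By symmetry it is enough to describe $f(b,t)$ for $t\ge0$. Put $p_0(b)=0$ and, as long as $p_i(b)$ is finite, put
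\[
p_{i+1}(b)=\sup\{t\in Q: t>p_i(b)\text{ and $f_b$ is affine on }(p_i(b),t)\}.
\]
By (1) this sequence is strictly increasing and reaches $\infty$ in at most $M+1$ steps. By Lemma~\ref{lem:flat} the set $B_i$ on which $p_i$ is defined and finite is definable, and $p_i$ is a definable function on $B_i$.

For $b\in B_i$ let $v_i(b)$ be $f_b(p_i(b))$ if $p_i(b)\in Q$, and $0$ otherwise. Let $w_i(b)$ be the right limit of $f_b$ at $p_i(b)$, and let $s_i(b)$ be the slope of $f_b$ on $(p_i(b),p_{i+1}(b))$. Then
\[
f(b,t)=\begin{cases}
v_i(b)&\text{if }t=p_i(b),\\
w_i(b)+s_i(b)\,(t-p_i(b))&\text{if }p_i(b)<t<p_{i+1}(b).
\end{cases}
\]
The functions $v_i$ and $w_i$ are definable. The function $s_i$ takes finitely many values, all in $F$. Its level sets are definable, because $s_i(b)=s_i(b')$ holds exactly when $f_b$ and $f_{b'}$ have the same increment over two intervals of equal length inside the respective pieces. Apply the inductive hypothesis to $B_i,p_i,v_i,w_i$ and these level sets. The displayed formula then exhibits $f$ as the restriction of an $\R_F$-definable function.
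\end{proof}

\subsection{Infinitely many slopes}

\begin{proposition}\label{prop:interval}
Suppose that $\Sa Q$ does not have few slopes. Then there are a definable family $(g_c)$ of functions $Q\to\R$ and a nonempty open interval $I$ with the following property. For every $\eta>0$ there is a positive $w\in Q$ such that for every $r\in I$ some $c$ satisfies
\[
|g_c(x)-rx|\le\eta w\qquad\text{for all }x\in[-w,w]\cap Q.
\]
\end{proposition}

The idea is to apply Lemma~\ref{lem:boundary} to the set of increments of the nearly affine members of a family.

\begin{proof}
Let $f$ have infinitely many slopes. For $c=(b,a)$ put $g_c(x)=f_b(a+x)-f_b(a)$. For positive $w,\delta\in Q$ let
\[
Y_{w,\delta}=\{y\in Q: |y-g_c(w)|\le\delta\text{ for some $c$ such that $g_c$ is $\delta$-flat on }[-w,w]\}.
\]
Suppose that $c$ witnesses $y\in Y_{w,\delta}$, and let $\ell$ be the affine function agreeing with $g_c$ at $\pm w$. As $g_c(0)=0$, Lemma~\ref{lem:flat} gives $|\ell(0)|\le\delta$. Also $|\ell(w)-y|\le\delta$. Hence $|\ell(x)-xy/w|\le3\delta$ on $[-w,w]$, and so
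\begin{equation}\label{eq:approx}
|g_c(x)-xy/w|\le4\delta\qquad\text{on }[-w,w].
\end{equation}

Let $N$ be given by Lemma~\ref{lem:boundary} for the family $(Y_{w,\delta})$, and fix slopes $\lambda_0<\cdots<\lambda_N$ of $f$. Fix an integer $k\ge1$ and set $\delta=w/k$, with $w$ to be chosen small.

Suppose that $b$ and $p$ witness that $\lambda_i$ is a slope. Take $a\in Q$ with $|a-p|\le w$ and let $c=(b,a)$. By differentiability at $p$, for all small enough $w$ we have $|g_c(x)-\lambda_ix|\le\delta/4$ on $[-w,w]$. Then $g_c$ is $\delta$-flat on $[-w,w]$, and $Y_{w,\delta}$ contains every point of $Q$ within $\delta/2$ of $\lambda_iw$. Fix $w$ so that this holds for all $i$.

Now $Y_{w,\delta}$ meets each of the $N$ intervals $(\lambda_{i-1}w,\lambda_iw)$. One of them has no boundary point of $Y_{w,\delta}$, so all its points in $Q$ belong to $Y_{w,\delta}$. For this $i$ and any $r\in(\lambda_{i-1},\lambda_i)$, choose $y\in Y_{w,\delta}$ with $|y-rw|\le\delta$. By \eqref{eq:approx} some $c$ satisfies $|g_c(x)-rx|\le5w/k$ on $[-w,w]$. A single $i$ serves for infinitely many $k$, and we take $I=(\lambda_{i-1},\lambda_i)$.
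\end{proof}

\section{Two trace definitions}\label{section:trace}

Expand the ordered real field by all $\Sa Q$-definable sets and take a $(2^{\aleph_0})^+$-saturated elementary extension, with domain $\R^*$. It contains an elementary extension $\Sa Q^*$ of $\Sa Q$, whose domain $Q^*$ is dense in $\R^*$. We keep the same names for the extensions of definable functions.

Fix a positive $u\in Q^*$, to be specified in each application. Write $x\approx y$ if $(x-y)/u$ is infinitesimal, and let $O$ be the set of $x\in Q^*$ such that $x/u$ is finite. Given $G\subseteq Q^*\times Q^*$, let $G(x)=\{y:(x,y)\in G\}$. We say that $G$ \textbf{represents} $r\in\R$ if, for every $x\in O$, the set $G(x)$ is nonempty and all its elements are $\approx rx$. We make two observations.

\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item The diagonal represents $1$. Suppose that $G$ and $H$ represent $r$ and $s$. Then the relations with fibers $G(x)\pm H(x)$ represent $r\pm s$. Since $H(x)\subseteq O$ for $x\in O$, the composite $G\circ H$ represents $rs$. These operations are first order.
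\item Fix a positive $e\in Q^*$ with $e\approx0$. A definable family $(g_c)$ of functions $Q\to\R$ gives a $\Sa Q^*$-definable family of relations
\[
G_c=\{(x,y)\in Q^*\times Q^*:|y-g_c(x)|<e\}.
\]
If $g_c(x)\approx rx$ for all $x\in O$ then $G_c$ represents $r$.
\end{enumerate}

Lemma~\ref{lem:round} turns approximate values into exact signs. Saturation is used in the same way in \cite{notes} to trace define $\rcf$ in an ordered field.

\begin{lemma}\label{lem:round}
Let $s$ range over a set of size at most $2^{\aleph_0}$. Suppose that $r_s\in\R$ and that $Z_s$ is a nonempty subset of $Q^*$ all of whose elements are $\approx r_su$. Then there is $\delta\in Q^*$ such that, for all $s$, we have $r_s\ge0$ if and only if $Z_s$ has an element $\ge-\delta$.
\end{lemma}

\begin{proof}
Pick $z_s\in Z_s$. By saturation there is $\delta\in Q^*$ with $|z_s-r_su|<\delta<u/n$ for all $s$ and all $n\ge1$. If $r_s\ge0$ then $z_s\ge-\delta$. If $r_s<0$ then every element of $Z_s$ is less than $r_su/2$, which is less than $-\delta$.
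\end{proof}

\begin{proposition}\label{prop:field}
If $\Sa Q$ does not have few slopes then $\Sa Q^*$ trace defines the real field.
\end{proposition}

\begin{proof}
Take $(g_c)$ and $I$ from Proposition~\ref{prop:interval}, shrinking $I$ to have rational endpoints. The conclusion of that proposition is first order. So we may apply it in $\R^*$ with $\eta$ a positive infinitesimal, and obtain $w\in Q^*$. Choose $u\in Q^*$ between $w\sqrt\eta$ and $2w\sqrt\eta$. Then $O\subseteq[-w,w]$ and $\eta w\approx0$. By (ii), for each real $r\in I$ there is a tuple $\tau(r)$ from $Q^*$ such that $G_{\tau(r)}$ represents $r$.

Let $P\in\Z[x_1,\ldots,x_n]$. By (i) there is a $\Sa Q^*$-definable family of relations $G^P_{c_1,\ldots,c_n}$ such that $G^P_{\tau(r_1),\ldots,\tau(r_n)}$ represents $P(r_1,\ldots,r_n)$ for all real $r_1,\ldots,r_n\in I$. Lemma~\ref{lem:round} gives $\delta\in Q^*$ such that, for all these $r_i$,
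\[
P(r_1,\ldots,r_n)\ge0\quad\Longleftrightarrow\quad G^P_{\tau(r_1),\ldots,\tau(r_n)}(u)\text{ has an element}\ge-\delta.
\]
The right side is a $\Sa Q^*$-definable condition on $\tau(r_1),\ldots,\tau(r_n)$. By Fact~\ref{fact:qe}, every subset of $I^n$ definable without parameters in the real field is thus the preimage under $\tau$ of a $\Sa Q^*$-definable set. Composing $\tau$ with a parameter-free semialgebraic injection $\R\to I$ gives a trace definition of the real field.
\end{proof}

The use of an infinitesimal neighbourhood of $0$ in the next proof follows \cite{notes}.

\begin{proposition}\label{prop:vector}
If $\Sa Q$ has few slopes and $F$ is the slope field then $\Sa Q$ is trace equivalent to $\R_F$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:linear}(2) the inclusion $Q\to\R$ is a trace definition of $\Sa Q$ in $\R_F$. We show that $\Sa Q^*$ trace defines $\R_F$.

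Take $u$ infinitesimal. By Proposition~\ref{prop:linear}(1) each slope $\lambda$ is the slope of an affine piece of some $f_b$. So for some $a\in Q$ we have $f_b(a+x)-f_b(a)=\lambda x$ for all $x\in Q$ near $0$, and hence for all $x\in O$. By (i) and (ii), every element of the ring $A$ generated by the slopes is represented by a $\Sa Q^*$-definable relation.

For each $r\in\R$ choose $\tau(r)\in Q^*$ with $\tau(r)\approx ru$. By Fact~\ref{fact:qe}, and after clearing denominators, it suffices to treat inequalities $\lambda_1r_1+\cdots+\lambda_nr_n\ge0$ with $\lambda_i\in A$. Let $G_i$ represent $\lambda_i$. The set
\[
G_1(\tau(r_1))+\cdots+G_n(\tau(r_n))
\]
is nonempty, and its elements are all $\approx(\lambda_1r_1+\cdots+\lambda_nr_n)u$. By Lemma~\ref{lem:round} the inequality is equivalent to a $\Sa Q^*$-definable condition on $\tau(r_1),\ldots,\tau(r_n)$.
\end{proof}

\section{Near linear Zarankiewicz bounds}\label{section:zar}

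A bipartite graph has \textbf{near linear Zarankiewicz bounds} if for all $k$ and $\varepsilon>0$ there is $C$ such that each finite $K_{kk}$-free induced subgraph with $v$ vertices has at most $Cv^{1+\varepsilon}$ edges. A structure has these bounds if all its definable bipartite graphs do.

This property depends only on the theory. Indeed, a graph defined by $\varphi(x,y,c)$ is an induced subgraph of the graph defined by $\varphi(x;y,z)$, and the latter has the same finite induced subgraphs in every model. The property also passes from $\Sa M$ to any $\Sa O$ trace definable in $\Sa M$, since $\Sa O$-definable graphs embed as induced subgraphs into $\Sa M$-definable ones.

The two lemmas of this section are known, and we include their short proofs. Lemma~\ref{lem:zar} and its halving argument are due to Basit, Chernikov, Starchenko, Tao, and Tran \cite{BCSTT}.

\begin{lemma}\label{lem:zar}
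Ordered vector spaces have near linear Zarankiewicz bounds.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:qe} a definable edge relation is a finite union of conjunctions of conditions $f(x)<g(y)$ or $f(x)\le g(y)$. Subgraphs of $K_{kk}$-free graphs are $K_{kk}$-free. So it is enough to show that a $K_{kk}$-free bipartite graph on at most $2^m$ vertices, given by a conjunction of $d$ such conditions, has at most $k2^m(m+1)^d$ edges.

We use induction on $d+m$. The case $m=0$ is trivial. If $d=0$ the graph is complete, so one side has fewer than $k$ vertices. Suppose $d,m\ge1$. Sort the vertices of both sides by the values occurring in the last condition, breaking ties so that this condition says that $x$ precedes $y$. Cut the list into two parts of size at most $2^{m-1}$. An edge either lies within a part, or joins some $x$ in the first part to some $y$ in the second. For pairs of the latter kind the last condition is automatic. So the number of edges is at most
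\[
2\cdot k2^{m-1}m^d+k2^m(m+1)^{d-1}\le k2^m(m+1)^d.\qedhere
\]
\end{proof}

Lemma~\ref{lem:incidence} is proved in \cite{notes} using a theorem on NIP fields in positive characteristic. That point-line incidences suffice in every infinite field is an observation of Bays, see \cite[Section~4]{CS}. In characteristic zero the grid below is Elekes's example.

\begin{lemma}\label{lem:incidence}
No infinite field has near linear Zarankiewicz bounds.
\end{lemma}

\begin{proof}
The field has finite subsets $A,B,C$, with $A$ arbitrarily large, such that
\[
AA+B\subseteq C,\qquad |B|\le|A|^2,\qquad |C|\le2|B|.
\]
In characteristic zero take the integers from $1$ to $n$, to $n^2$, and to $2n^2$, respectively. If the field is algebraic over $\F_p$, let $A=B=C$ be a finite subfield. Otherwise it contains some $t$ transcendental over $\F_p$, and we let $A$ and $B=C$ consist of the elements of $\F_p[t]$ of degree $<n$ and $<2n$, respectively.

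Consider the incidence graph between the points of $A\times C$ and the lines $y=ax+b$ with $(a,b)\in A\times B$. It is $K_{22}$-free and has $v\le3|A||B|\le3|A|^3$ vertices. Each line contains $|A|$ of the points, so there are $|A|^2|B|\ge|A|v/3\ge(v/3)^{4/3}$ edges.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{section:proof}

\begin{proof}
Suppose (1). By Proposition~\ref{prop:field}, $\Sa Q$ has few slopes. Then Proposition~\ref{prop:linear} gives (4), and Proposition~\ref{prop:vector} gives (5) with the vector space $\R_F$. Each of (4) and (5) implies that $\Sa Q$ is trace definable in an ordered vector space, and hence implies (3) by Lemma~\ref{lem:zar}. Lemma~\ref{lem:incidence} shows that (3) implies (2), and (2) clearly implies (1).

Now let $Q=\Q$. We show that the sets $Y\cap\Q^n$, for $Y$ semilinear, are closed under projection. It follows that they are exactly the sets definable in the structure induced on $\Q$ by $\rvec$, so the final assertion is a restatement of (4).

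It suffices to eliminate $\exists y\in\Q$ from a system of real affine equations and strict inequalities in rational variables $x,y$. Expand the coefficients in a basis of $\R$ over $\Q$. This replaces each equation by finitely many equations with rational coefficients. If $y$ occurs in one of these, solve for $y$ and substitute. Otherwise, for each $x$ the real solutions $y$ form an open set. So $\exists y\in\Q$ can be replaced by $\exists y\in\R$, and the resulting condition on $x$ is semilinear.
\end{proof}

\end{document}
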